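\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title[Ulam stability and non-linearity]{Non-linearity is the only obstruction to Ulam stability of \texorpdfstring{II$_1$}{II1}-factors}
\author{Claude}
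\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a trace-norm stability theorem for arbitrary tracial von Neumann algebras. An approximate $*$-homomorphism of defect $\eps$ has distance at most $10\ell+27\eps$ from the $*$-homomorphisms into amplifications of its target, where $\ell$ is its distance from the linear maps. On any II$_1$-factor, both distances are comparable, up to an error $O(\eps)$, to the failure of additivity on normalized Rademacher sums.

As applications, we show that the hyperfinite II$_1$-factor is Ulam stable with the optimal modulus $O(\eps)$, in place of the known $O(\eps^{1/48})$, and that every separable II$_1$-factor embeds into a full factor which is Ulam stable with the same modulus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A structure is called Ulam stable if the maps on it which almost respect its operations can be uniformly approximated by homomorphisms. We are concerned with tracial von Neumann algebras. Here the maps are defined on the operator-norm unit ball, they need not be linear or continuous, and all errors are measured in the trace norm $\|\cdot\|_2$, see Definition~\ref{D.approx}.

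This form of the problem is due to Alekseev and Thom~\cite{AT}. They proved that the hyperfinite II$_1$-factor $\R$ is Ulam stable: a map of defect $\eps$ from $\R$ to a II$_1$-factor $N$ is within $O(\eps^{1/48})$ of a $*$-homomorphism into an amplification $N^t$, where $|t-1|=O(\eps^{1/24})$. Their proof rests on a dimension-free theorem for matrix algebras, which De Bondt and Thom have since applied to reduced products~\cite{DBT}. They ask what happens for non-injective factors, and whether there are natural sources of non-trivial approximate homomorphisms~\cite[Section~6]{AT}.

Our main result (Theorem~A resp.\ Theorems~\ref{T.linear} and~\ref{T.rademacher}) needs no amenability assumption. For every II$_1$-factor, it determines the distance from an approximate homomorphism $\varphi$ to the homomorphisms, up to a universal factor and an error $O(\eps)$. This distance is comparable to the distance from $\varphi$ to the linear maps, and also to the largest mean-square error in
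\[
 \varphi\Bigl(\frac{\pm x_1\pm\dots\pm x_m}{\sqrt m}\Bigr)\approx
 \frac{\pm\varphi(x_1)\pm\dots\pm\varphi(x_m)}{\sqrt m}.
\]
In particular, every tracial von Neumann algebra is stable with respect to \emph{linear} approximate homomorphisms. This answers both questions of~\cite{AT} for linear maps.

We give two applications to general, non-linear maps. First, the two bounds of Alekseev and Thom improve to $O(\eps)$ and $O(\eps^2)$, and both orders are optimal (Theorem~B). Second, Ulam stability forces neither injectivity nor the existence of non-trivial central sequences: every separable II$_1$-factor is contained in a full one for which the same bounds hold (Theorem~C). We do not obtain an intrinsic description of all Ulam stable factors.

\medskip

In the operator norm, the linear theory goes back to Johnson~\cite{Johnson}. Non-linear maps were treated by McKenney and Vignati~\cite{MV} and by Alekseev, Farah and Thom~\cite{AFT}. Roydor~\cite{Roydor} recently showed that stability with respect to all von Neumann algebra targets characterizes nuclearity. His positive result also proceeds by first approximating with a linear map. However, his counterexamples, which have semifinite targets, are linear, in contrast with Theorem~A. That an almost additive map into a Hilbert space can be far from all linear maps is a classical discovery, see Kalton and Peck~\cite{KP}.

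For amenable groups, one corrects an approximate representation by averaging, as in the work of Kazhdan~\cite{Kazhdan}, Gowers and Hatami~\cite{GH}, and De Chiffre, Ozawa and Thom~\cite{dCOT}. We keep the last step of~\cite{dCOT}, but replace the invariant mean by a random walk which multiplies from both sides. The mechanism behind this is the double ergodicity of Poisson boundaries, due to Burger--Monod and Kaimanovich~\cite{BM,Kaimanovich} and brought to II$_1$-factors by Das and Peterson~\cite{DP}. Martingales along random walks on the unitary group are also central to the recent solution of the Kadison--Ringrose problem~\cite{OpenAI}. The Liouville theorem proved there concerns maps which are bounded in operator norm. Our linear maps only take values in $L^2$, and we do not use that theorem. For the passage to linear maps we use a Gaussian linearity test of the kind analysed by Khot and Moshkovitz~\cite{KM}, together with Popa's free independence theorem~\cite{Popa}. The construction of the full examples follows the scheme of Chifan, Ioana and Kunnawalkam Elayavalli~\cite{CIK}.

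\medskip

Section~\ref{sec:prelim} contains the definitions, the precise statements and two preparatory lemmas. Linear maps are treated in Section~\ref{sec:linear}. In Section~\ref{sec:hyperfinite} we combine this with the Gaussian test to handle matrix algebras and $\R$. In Section~\ref{sec:general} circular systems take over the role of Gaussian matrices, which gives the criterion for arbitrary II$_1$-factors. The full examples are built in Section~\ref{sec:full}, and Section~\ref{sec:open} collects some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Throughout, $M$ and $N$ are von Neumann algebras with faithful normal tracial states $\tau$. We write $M_{\le1}$ for the operator-norm unit ball and $\|x\|_2=\tau(x^*x)^{1/2}$. Inner products are linear in the second variable. The constants implicit in $\lesssim$ and $O(\cdot)$ are universal. Recall that each element of $M_{\le1}$ is the average of two unitaries.

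\begin{definition}[\cite{AT}]\label{D.approx}
Let $\eps>0$. A map $\varphi\colon M_{\le1}\to N_{\le1}$ is an \emph{$\eps$-homomorphism} if the elements
\begin{gather*}
 \varphi(x+y)-\varphi(x)-\varphi(y),\qquad \varphi(\lambda x)-\lambda\varphi(x),\\
 \varphi(xy)-\varphi(x)\varphi(y),\qquad \varphi(x^*)-\varphi(x)^*,\qquad \varphi(1)-1
\end{gather*}
have $2$-norm at most $\eps$ for all $x,y\in M_{\le1}$ and $|\lambda|\le1$. In the first expression we assume $x+y\in M_{\le1}$.
\end{definition}

These maps are called $\eps$-unital $L^2$-$\eps$-$*$-homomorphisms in~\cite{AT}. To compare them with homomorphisms, let $P=N\overline\otimes B(\ell^2(I))$ for an infinite set $I$, with its canonical trace $\Tr$ and the associated $2$-norm. We identify $N$ with $pPp$, where $p=1\otimes e_{11}$. Put
\[
 d(\varphi):=\inf_\theta\sup_{\|x\|\le1}\|\varphi(x)-\theta(x)\|_2,\qquad
 \ell(\varphi):=\inf_T\sup_{\|x\|\le1}\|\varphi(x)-T(x)\|_2,
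\]
where $\theta$ runs over the $*$-homomorphisms from $M$ into such algebras $P$, and $T$ over the linear maps $M\to L^2(N)$.

If $\theta$ is within $\delta$ of $\varphi$, then $q=\theta(1)$ satisfies
\begin{equation}\label{eq:trace}
 |\Tr(q)-1|\le\|q-p\|_2^2\le(\delta+\eps)^2 .
\end{equation}
If $M$ is a factor, then $\Tr\circ\theta$ is a multiple of $\tau$, so $\theta$ is normal. If $N$ is a II$_1$-factor, then $qPq=N^t$ with $t=\Tr(q)$. Hence a factor $M$ is \emph{Ulam stable} in the sense of~\cite{AT} exactly if $d(\varphi)\to0$ as $\eps\to0$, uniformly over all $\eps$-homomorphisms from $M$ into II$_1$-factors.

\begin{definition}
We call $x=(x_1,\dots,x_m)\in M^m$ an \emph{$\ell^2$-tuple} if $\|\sum_i a_ix_i\|\le(\sum_i|a_i|^2)^{1/2}$ for all $a\in\bbC^m$. For such a tuple and independent uniform signs $\sigma_i$, put
\[
 r(\varphi,x):=\Bigl(\E\Bigl\|\varphi\Bigl(\frac1{\sqrt m}\sum_i\sigma_ix_i\Bigr)-\frac1{\sqrt m}\sum_i\sigma_i\varphi(x_i)\Bigr\|_2^2\Bigr)^{1/2}.
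\]
The \emph{Rademacher defect} $r(\varphi)$ is the supremum of $r(\varphi,x)$ over the $\ell^2$-tuples of all lengths.
\end{definition}

This makes sense for every map $M_{\le1}\to L^2(N)$, and orthogonality of the signs gives
\begin{equation}\label{eq:r}
 |r(\varphi,x)-r(\psi,x)|\le2\sup_{\|y\|\le1}\|\varphi(y)-\psi(y)\|_2 .
\end{equation}

We can now state the main result.

\begin{theorema}
Every $\eps$-homomorphism $\varphi\colon M_{\le1}\to N_{\le1}$ between tracial von Neumann algebras satisfies
\[
 \ell(\varphi)\le d(\varphi)\le10\,\ell(\varphi)+27\,\eps .
\]
If $M$ is a {\rm II}$_1$-factor, then moreover
\[
 \tfrac12\,r(\varphi)\le d(\varphi)\lesssim r(\varphi)+\eps .
\]
\end{theorema}

The lower bounds are immediate: take $T=p\theta(\cdot)p$ and use~\eqref{eq:r}. The two applications read as follows.

\begin{theoremb}
Let $M$ be the hyperfinite {\rm II}$_1$-factor or a matrix algebra. For every $\eps$-homomorphism $\varphi\colon M_{\le1}\to N_{\le1}$ there is a normal $*$-homomorphism $\theta\colon M\to P$ with
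\[
 \sup_{\|x\|\le1}\|\varphi(x)-\theta(x)\|_2\lesssim\eps,\qquad |\Tr(\theta(1))-1|\lesssim\eps^2 .
\]
\end{theoremb}

\begin{theoremc}
Every separable {\rm II}$_1$-factor embeds into a separable {\rm II}$_1$-factor $M$ without property Gamma for which the conclusion of Theorem~B holds.
\end{theoremc}

We first check that neither exponent can be improved. The second example below is the one from \cite[Proposition~2.4]{AT}.

\begin{proposition}
Let $M$ be a {\rm II}$_1$-factor and $0<\eps\le1/8$. There is an $\eps$-homomorphism $\varphi$ on $M$ with $d(\varphi)\ge\eps$. There is also an $\eps$-homomorphism on $M$ such that every $*$-homomorphism $\theta$ within distance $1/2$ of it has $\Tr(\theta(1))\ge1+\eps^2$.
\end{proposition}

\begin{proof}
For the first claim take $\varphi(x)=(1-\eps)x$. Every projection $q\in P$ satisfies $\|q-\varphi(1)\|_2\ge\|(q-(1-\eps))p\|_2\ge\eps$.

For the second, let $e\in M$ be a projection of trace $(1+\eps^2)^{-1}$, and put $N=eMe$ and $\varphi(x)=exe$. The identity of $N$ extends to an isomorphism $\iota\colon M\to q_0Pq_0$, where $q_0\ge p$ and $\Tr(q_0-p)=\eps^2$. It follows that $\varphi$ is an $\eps$-homomorphism within $2\eps$ of $\iota$. If $\theta$ is within $1/2$ of $\varphi$, then $\|\theta(u)\iota(u)^*-q_0\|_2\le3/4$ for all $u\in\U(M)$. So the element $v$ of least $2$-norm in the closed convex hull of the $\theta(u)\iota(u)^*$ is non-zero. It satisfies $\theta(u)v\iota(u)^*=v$. Since $M$ is a factor, $v^*v$ is a non-zero multiple of $q_0$. Thus $q_0$ is equivalent to a subprojection of $\theta(1)$.
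\end{proof}

We shall need a version of \cite[Corollary~2.6]{AT} whose additive error is of order $\eps$.

\begin{lemma}\label{L.continuity}
If $M$ is a {\rm II}$_1$-factor and $\varphi$ is an $\eps$-homomorphism on $M$, then
\[
 \|\varphi(x)-\varphi(y)\|_2\lesssim\|x-y\|_2^{1/2}+\eps\qquad(x,y\in M_{\le1}).
\]
\end{lemma}

\begin{proof}
Let $a_k$ be the supremum of $\|\varphi(x)\|_2$ over the contractions whose support has trace at most $2^{-k}$. Let $x$ be a contraction whose support has trace at most $2^{-k-1}$. Choose unitaries $u,v$ such that $x$ and $y=uxv$ have orthogonal left supports and orthogonal right supports. Then $x\pm y$ are contractions, and $\|\varphi(x)\pm\varphi(y)\|_2\le a_k+2\eps$. By the parallelogram law, one of $\varphi(x)$ and $\varphi(y)$ has $2$-norm at most $(a_k+2\eps)/\sqrt2$. Since $\|\varphi(x)\|_2\le\|\varphi(y)\|_2+2\eps$, we get $a_{k+1}\le2\eps+(a_k+2\eps)/\sqrt2$. By induction, $a_k\le2^{-k/2}+12\eps$.

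Now let $x\ne0$ be any contraction. Put $t=\|x\|_2^{1/2}$ and $e=1_{(t,1]}(|x|)$. Then $\tau(e)\le t^2$ and $\|x(1-e)\|\le t$. Splitting $x=xe+x(1-e)$ gives $\|\varphi(x)\|_2\lesssim t+\eps$. Finally, $\varphi(x)-\varphi(y)$ is within $3\eps$ of $2\varphi((x-y)/2)$.
\end{proof}

\subsection{Homomorphisms from bimodules}

By an \emph{$M$-$N$-bimodule} we mean a Hilbert space $\K$ with a unital $*$-representation of $M$, not necessarily normal, and a commuting normal unital right action of $N$. For $\eta\in\K$, define $|\eta|\in L^2(N)_+$ by $\langle\eta,\eta b\rangle=\tau(|\eta|^2b)$ for $b\in N$. The next lemma is the compression argument of~\cite{dCOT}, see also \cite[Lemma~4.3]{AT}.

\begin{lemma}\label{L.bimodule}
Let $\varphi\colon M_{\le1}\to N_{\le1}$ be a map, and let $\eta$ be a vector in an $M$-$N$-bimodule $\K$. Suppose that
\[
 \bigl\||\eta|-1\bigr\|_2\le\alpha,\qquad \|x\eta-\eta\varphi(x)\|\le\beta\quad(x\in M_{\le1}).
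\]
Then $d(\varphi)\le(1+\sqrt2)(2\alpha+\beta)$.
\end{lemma}

\begin{proof}
Put $\delta=2\alpha+\beta$. The map $|\eta|b\mapsto\eta b$ is isometric. After adding the bimodule $L^2(M)\otimes L^2(N)$ to $\K$, it extends to a right $N$-modular isometry $V\colon L^2(N)\to\K$. The vector $\xi=V1$ satisfies $\|\xi-\eta\|\le\alpha$, and so $\|x\xi-\xi\varphi(x)\|\le\delta$.

For $I$ large enough, the right module $\K$ embeds into $L^2(P)p$ so that $\xi$ corresponds to $p$. The left action then becomes a $*$-homomorphism $\pi\colon M\to P$ with $\pi(1)\ge p$ and
\[
 \|\pi(x)p-\varphi(x)\|_2\le\delta\qquad(x\in M_{\le1}).
\]
For $u\in\U(M)$ it follows that
\[
 \Tr\bigl(p\pi(u)p\pi(u)^*\bigr)=1-\|(1-p)\pi(u)p\|_2^2\ge1-\delta^2 .
\]
Let $a$ be the orthogonal projection of $p$ onto the vectors of $L^2(\pi(1)P\pi(1))$ that commute with $\pi(M)$. It lies in the closed convex hull of the $\pi(u)p\pi(u)^*$. Hence $0\le a\le1$, $\Tr(a)\le1$ and $\Tr(a^2)=\Tr(ap)\ge1-\delta^2$.

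The projection $q=1_{[1/2,1]}(a)$ has finite trace and commutes with $\pi(M)$, so $\Tr(qp)=\Tr(qa)$. Since $q(2a-1)\ge2a^2-a$, we obtain
\[
 \|p-q\|_2^2=1-\Tr\bigl(q(2a-1)\bigr)\le1-2(1-\delta^2)+1=2\delta^2 .
\]
Thus the $*$-homomorphism $\theta(x)=\pi(x)q$ is within $(1+\sqrt2)\delta$ of $\varphi$.
\end{proof}

\section{Ulam stability for linear maps}\label{sec:linear}

Suppose that $\varphi$ is close to a linear map $T$. We produce a homomorphism in three steps.

\emph{Step 1:} We average $T(gxh)^*T(gyh)$ over long random products $g$ and $h$ of unitaries. By a martingale argument, the result is a sesquilinear map $Q$ for which $Q(u,u)$ is \emph{exactly} the same for all unitaries $u$; see Proposition~\ref{P.walk}.

\emph{Step 2:} This identity is very rigid, much as a unital linear map preserving unitaries must be a Jordan homomorphism~\cite{RD}. By a theorem of Goldstein, $Q(x,y)$ splits into a function of $x^*y$ and a function of $yx^*$.

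\emph{Step 3:} Dixmier averaging turns the second part into a function of $x^*y$ as well. This gives a bimodule to which Lemma~\ref{L.bimodule} applies.

\medskip

Since $T$ takes values in $L^2(N)$, we need two remarks on unbounded operators. First, let $E$ be a trace-preserving conditional expectation on a tracial von Neumann algebra, let $X$ be square-integrable and let $v$ be a unitary. Then
\begin{equation}\label{eq:modulus}
 \|E(X^*X)^{1/2}-1\|_2\le\|X-v\|_2 .
\end{equation}
Indeed, for $\delta>0$ and $a=E(X^*X)^{1/2}+\delta$ we have
\[
 \operatorname{Re}\tau(v^*X)\le\tau(|X|)\le\tau(X^*Xa^{-1})^{1/2}\tau(a)^{1/2}\le\tau(a).
\]
Now let $\delta\to0$ and expand the squares of both sides of~\eqref{eq:modulus}.

Second, let $\widetilde N$ be the tracial ultraproduct of a family $(N_i)$. A family $(a_i)$ of affiliated operators is \emph{bounded in measure} if $\sup_i\tau(1_{(t,\infty)}(|a_i|))\to0$ as $t\to\infty$. These families form a $*$-algebra which contains the $L^1$-bounded families. The norm-bounded families are dense in it for uniform convergence in measure. Hence the quotient map onto $\widetilde N$ extends by continuity to a $*$-homomorphism $(a_i)\mapsto a$ into the operators affiliated with $\widetilde N$. We call $a$ the \emph{class} of $(a_i)$. Passing to classes preserves positivity and square roots. As $a$ is the limit in measure of the classes of the truncations $a_i1_{[0,t]}(|a_i|)$, Fatou's lemma gives
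\begin{equation}\label{eq:fatou}
 \|a\|_1\le\lim_i\|a_i\|_1,\qquad \|a\|_2\le\lim_i\|a_i\|_2 .
\end{equation}

\begin{proposition}\label{P.walk}
Let $\varphi\colon M_{\le1}\to N_{\le1}$ be an $\eps$-homomorphism. Let $T\colon M\to L^2(N)$ be linear, with $\|T(x)-\varphi(x)\|_2\le\ell$ for $x\in M_{\le1}$. Then there is a bounded sesquilinear map $Q\colon M\times M\to L^1(N)$ such that:
\begin{enumerate}
\item[(i)] the form $[x\otimes a,y\otimes b]:=\tau(a^*Q(x,y)b)$ on $M\odot N$ is positive semidefinite;
\item[(ii)] $Q(u,u)=Q(1,1)$ for all $u\in\U(M)$;
\item[(iii)] $\|Q(1,1)^{1/2}-1\|_2\le\ell+4\eps$;
\item[(iv)] $[\zeta,\zeta]^{1/2}\le2\ell+3\eps$ for $\zeta=wx\otimes1-w\otimes\varphi(x)$, where $w\in\U(M)$ and $x\in M_{\le1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=1+\ell$, so that $\|T\|\le K$. Fix a finite set $\Sigma\subset\U(M)$ with $n\ge1$ elements, and put $k=n^2$. Let $s_1,\dots,s_k$ be independent and uniformly distributed on $\Sigma$. For $0\le j\le k$ define
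\[
 F_j:=\E\bigl[T(s_k\cdots s_1)^*\,T(s_k\cdots s_1)\bigm|s_1,\dots,s_j\bigr],\qquad R_j:=(1+F_j)^{1/2}.
\]
Then $R_j$ takes values in $L^2(N)_+$, its inverse is bounded, and $(R_j^2)$ is a martingale. Therefore
\begin{align*}
 \E\|(R_{j+1}-R_j)R_j^{-1/2}\|_2^2
 &=\E\bigl[\tau(R_j^{-1}R_{j+1}^2)-2\tau(R_{j+1})+\tau(R_j)\bigr]\\
 &=2\,\E\tau(R_j)-2\,\E\tau(R_{j+1}).
\end{align*}
The sum over $0\le j<k$ is at most $2\tau(R_0)\le4K$. Fix $j$ for which the corresponding term is at most $4K/k$.

Let $N_\Sigma=\ell^\infty(\Sigma^j)\otimes N$ be the tracial algebra of $N$-valued functions of $(s_1,\dots,s_j)$. For $s\in\Sigma$, write $R_{j+1}(s)\in L^2(N_\Sigma)$ for the value of $R_{j+1}$ at $s_{j+1}=s$. This event has probability $1/n$, so in $L^2(N_\Sigma)$ we have
\begin{equation}\label{eq:increment}
 \|(R_{j+1}(s)-R_j)R_j^{-1/2}\|_2^2\le4K/n\qquad(s\in\Sigma).
\end{equation}
Put $h=s_j\cdots s_1$ and $g=s_k\cdots s_{j+2}$, where empty products equal $1$. Define
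\[
 S_{g,h}(x):=T(gxh)\varphi(h^*),\qquad
 Q_\Sigma(x,y):=\E_g\bigl[S_{g,h}(x)^*S_{g,h}(y)\bigr]\in L^1(N_\Sigma).
\]
The map $Q_\Sigma$ is sesquilinear of norm at most $K^2$, and
\begin{equation}\label{eq:diagonal}
 Q_\Sigma(s,s)=\varphi(h^*)^*\bigl(R_{j+1}(s)^2-1\bigr)\varphi(h^*)\qquad(s\in\Sigma).
\end{equation}
Approximate multiplicativity gives
\begin{equation}\label{eq:S}
 \|S_{g,h}(x)-\varphi(gx)\|_2\le\ell+\eps\qquad(x\in M_{\le1}).
\end{equation}

Choose an ultrafilter on the non-empty finite subsets of $\U(M)$ which contains all sets $\{\Sigma:\Sigma\supset\Sigma_0\}$. Let $\widetilde N\supset N$ be the ultraproduct of the $N_\Sigma$, and let $\widetilde Q(x,y)\in L^1(\widetilde N)$ be the class of $(Q_\Sigma(x,y))_\Sigma$. We define $Q:=E_N\circ\widetilde Q$.

By \eqref{eq:increment} and~\eqref{eq:fatou}, the family $(R_{j+1}(u)-R_j)R_j^{-1/2}$ has class zero for each $u\in\U(M)$. The family $R_j^{1/2}$ is bounded in measure. Hence $R_{j+1}(u)$ and $R_j$ have the same class. By~\eqref{eq:diagonal}, $\widetilde Q(u,u)$ does not depend on $u$. This proves (ii).

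Let $\zeta=\sum_i x_i\otimes a_i$. The element $\sum_{i,i'}a_i^*Q_\Sigma(x_i,x_{i'})a_{i'}$ equals $\E_g|\sum_iS_{g,h}(x_i)a_i|^2$, so it is positive. By~\eqref{eq:fatou},
\[
 0\le[\zeta,\zeta]\le\sup_{g,h\in\U(M)}\Bigl\|\sum_iS_{g,h}(x_i)a_i\Bigr\|_2^2 .
\]
This proves (i). It also proves (iv), because \eqref{eq:S} gives
\[
 \|S_{g,h}(wx)-S_{g,h}(w)\varphi(x)\|_2\le2(\ell+\eps)+\|\varphi(gwx)-\varphi(gw)\varphi(x)\|_2\le2\ell+3\eps .
\]

Finally, $\||\varphi(g)|-1\|_2\le\|\varphi(g)^*\varphi(g)-1\|_2\le3\eps$. By polar decomposition and~\eqref{eq:S}, the element $S_{g,h}(1)$ is within $\ell+4\eps$ of a unitary of $N$. Inequality~\eqref{eq:modulus} for $\E_g$ yields $\|Q_\Sigma(1,1)^{1/2}-1\|_2\le\ell+4\eps$. By~\eqref{eq:fatou} the same bound holds for $\widetilde Q$. A second application of~\eqref{eq:modulus}, with $E=E_N$, $X=\widetilde Q(1,1)^{1/2}$ and $v=1$, gives (iii).
\end{proof}

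The external input for Step~2 is the following result of Goldstein~\cite{Goldstein}. Another proof was given by Haagerup and Laustsen~\cite{HL}.

\begin{theorem}[Goldstein]\label{T.goldstein}
Let $B$ be a bounded bilinear form on a $C^*$-algebra $A$. Suppose that $B(a,b)=0$ whenever $a,b$ are self-adjoint and $ab=0$. Then there are $f,f'\in A^*$ such that $B(x,y)=f(xy)+f'(yx)$ for all $x,y\in A$.
\end{theorem}

\begin{theorem}\label{T.linear}
Every $\eps$-homomorphism $\varphi\colon M_{\le1}\to N_{\le1}$ satisfies $d(\varphi)\le10\,\ell(\varphi)+27\,\eps$.
\end{theorem}

\begin{proof}
Let $\ell>\ell(\varphi)$, and take $Q$ from Proposition~\ref{P.walk}. Let $e\in M$ be a projection, and let $u_1$ and $u_2$ be unitaries of $eMe$ and $(1-e)M(1-e)$, respectively. By (ii), the function $z\mapsto Q(u_1+zu_2,u_1+zu_2)$ is constant on the unit circle. Its coefficient of $z$ therefore vanishes, that is, $Q(u_1,u_2)=0$. By sesquilinearity, $Q$ vanishes on $eMe\times(1-e)M(1-e)$.

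In particular $Q(a,b)=0$ for self-adjoint $a,b$ with $ab=0$. For each $c\in N$, Theorem~\ref{T.goldstein} gives $f_c,f'_c\in M^*$ with
\[
 \tau(cQ(x,y))=f_c(x^*y)+f'_c(yx^*)\qquad(x,y\in M).
\]

Let $E_Z$ be the center-valued trace of $M$. By Dixmier's approximation theorem, there is a net of finitely supported probability measures $\mu_i$ on $\U(M)$ such that $\int wxw^*\,d\mu_i(w)\to E_Z(x)$ in norm for all $x\in M$. Since $E_Z(yx^*)=E_Z(x^*y)$, we can define
\begin{align*}
 \langle x\otimes a,y\otimes b\rangle
 &:=\lim_i\int[wx\otimes a,wy\otimes b]\,d\mu_i(w)\\
 &\phantom{:}=f_{ba^*}(x^*y)+f'_{ba^*}\bigl(E_Z(x^*y)\bigr).
\end{align*}
By the first line and (i), this is a positive semidefinite form on $M\odot N$. Let $\K$ be the associated Hilbert space. By the second line, the form depends only on $x^*y$ and $ba^*$. So left multiplication by $M$ and right multiplication by $N$ are commuting $*$-actions. They are bounded, because both algebras are spanned by unitaries.

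By (ii), we have $\langle u\otimes1,u\otimes b\rangle=\tau(Q(1,1)b)$ for $u\in\U(M)$ and $b\in N$. The vectors $u\otimes1$ generate $\K$ as a right module, so the right action is normal. Thus $\K$ is an $M$-$N$-bimodule, and $\eta=1\otimes1$ satisfies $|\eta|=Q(1,1)^{1/2}$.

By (iii) and (iv), Lemma~\ref{L.bimodule} applies with $\alpha=\ell+4\eps$ and $\beta=2\ell+3\eps$. We conclude that
\[
 d(\varphi)\le(1+\sqrt2)(4\ell+11\eps)\le10\ell+27\eps .\qedhere
\]
\end{proof}

\section{Ulam stability for matrix algebras and the hyperfinite \texorpdfstring{II$_1$}{II1}-factor}\label{sec:hyperfinite}

It remains to estimate $\ell(\varphi)$. The starting point is that $\varphi$ is always close to a linear map on average with respect to a Gaussian measure. To integrate $\varphi$ we first have to regularize it.

Let $\varphi$ be an $\eps$-homomorphism, and let $F\subset M$ be a finite-dimensional subspace. A \emph{regularization of $\varphi$ on $F$} is a map $f\colon M\to N$ with the following properties:
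\begin{itemize}
\item $f(tx)=tf(x)$ and $\|f(x)\|\le\|x\|$ for all $t\in\mathbb R$ and $x\in M$;
\item $\|f(x)-\varphi(x)\|_2\lesssim\eps$ for all $x\in M_{\le1}$;
\item $f|_F$ is Borel, with values in a finite-dimensional subspace.
\end{itemize}
Regularizations exist. Indeed, $\|\varphi(x)-\varphi(y)\|_2\le\|x-y\|+2\eps$ if $\|x-y\|\le1$. So we may change $\varphi$ by at most $3\eps$ on the unit sphere of $F$ to make it Borel and finite-valued there. Then put $f(0)=0$ and
\[
 f(x)=\tfrac12\|x\|\bigl(\varphi(x/\|x\|)-\varphi(-x/\|x\|)\bigr).
\]
By scaling, for all $x,y\in M$ and $a,b\in\bbC$ we have
\begin{equation}\label{eq:f}
\begin{aligned}
 \|f(ax+by)-af(x)-bf(y)\|_2&\lesssim\eps(\|ax\|+\|by\|),\\
 \|f(xy)-f(x)f(y)\|_2&\lesssim\eps\|x\|\|y\|.
\end{aligned}
\end{equation}

The next lemma is a vector-valued form of the Gaussian linearity test, compare~\cite{KM}.

\begin{lemma}\label{L.gauss}
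Let $f$ be a regularization of $\varphi$ on $F$, and let $y_1,\dots,y_m\in F$ be linearly independent. Put $G=\sum_i\gamma_iy_i$, where the $\gamma_i$ are independent standard complex Gaussians. Then there is a linear map $L\colon\operatorname{span}\{y_i\}\to N$ with
\[
 \E\|f(G)-L(G)\|_2^2\lesssim\eps^2\,\E\|G\|^2 .
\]
\end{lemma}

\begin{proof}
Let $f(G)=\sum_{a,b\ge0}f_{a,b}(G)$ be the orthogonal expansion into complex Hermite polynomials of bidegree $(a,b)$ in $(\gamma,\bar\gamma)$. Since $f$ is odd, only terms with $a+b$ odd occur. The term $L:=f_{1,0}$ is linear.

Let $G'$ be an independent copy of $G$, let $z=i/\sqrt2$, and put
\[
 D:=f\bigl(zG+G'/\sqrt2\bigr)-zf(G)-f(G')/\sqrt2 .
\]
By~\eqref{eq:f}, $\E\|D\|_2^2\lesssim\eps^2\,\E\|G\|^2$. Mehler's formula gives
\[
 \E[D\mid G]=\sum_{a,b}(z^a\bar z^b-z)f_{a,b}(G).
\]
If $a+b$ is odd and $(a,b)\ne(1,0)$, then $|z^a\bar z^b-z|>1/3$. Hence $\E\|f(G)-L(G)\|_2^2\le9\,\E\|D\|_2^2$.
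\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~\ref{T.linear} and~\eqref{eq:trace}, it suffices to show that $\ell(\varphi)\lesssim\eps$.

First let $M=\mathrm M_n(\bbC)$. Let $G$ have independent centered complex Gaussian entries of variance $1/n$, and recall that $\E\|G\|^2\lesssim1$. Take a regularization $f$ on $M$. Lemma~\ref{L.gauss} gives a linear map $L$ with $\E\|f(G)-L(G)\|_2^2\lesssim\eps^2$.

Let $G_1,\dots,G_k$ be independent copies of $G$, and put $A=\sum_jG_jG_j^*$. For a unit vector $v$, the number $\langle v,Av\rangle/k$ is the mean of $kn$ independent standard exponential variables. It differs from $1$ by more than $1/4$ with probability at most $2e^{-ckn}$, where $c>0$ is universal. The unit sphere of $\bbC^n$ has a $1/4$-net with at most $9^{2n}$ points. So for a universal $k\ge2$, the event
\[
 \Omega=\{\|A/k-1\|\le1/2\}
\]
has probability at least $1/2$. On $\Omega$ we have $\|G_j\|\lesssim1$, and the contractions $a_j=G_j^*A^{-1}$ satisfy $\sum_jG_ja_j=1$. Define a linear map by
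\[
 T(x):=\E\Bigl[\sum_{j=1}^kL(xG_j)f(a_j)\Bigm|\Omega\Bigr].
\]
If $u$ is unitary, then $uG_j$ has the same law as $G$. Replacing $L$ by $f$ therefore changes $T(u)$ by $O(\eps)$. By~\eqref{eq:f}, the sum $\sum_jf(uG_j)f(a_j)$ is within $O(\eps)$ of $f(u)$ on $\Omega$. Thus $T$ is within $O(\eps)$ of $\varphi$ on the unitaries, and hence on all contractions.

Now let $M=\R$. Choose increasing matrix subfactors with dense union, and denote the conditional expectations onto them by $E_n$. Let $T_n$ be the linear maps just constructed for the restrictions of $\varphi$. By Lemma~\ref{L.continuity},
\[
 \limsup_n\|T_n(E_n(x))-\varphi(x)\|_2\lesssim\eps\qquad(x\in\R_{\le1}).
\]
A pointwise weak cluster point of the maps $T_n\circ E_n$ shows that $\ell(\varphi)\lesssim\eps$.
\end{proof}

\section{A stability criterion for arbitrary \texorpdfstring{II$_1$}{II1}-factors}\label{sec:general}

In this section $M$ is a II$_1$-factor, $\varphi\colon M_{\le1}\to N_{\le1}$ is an $\eps$-homomorphism, and $\omega$ is a free ultrafilter on $\mathbb N$. The previous proof used a Gaussian measure that is invariant under all unitaries of the algebra. As a substitute we use circular systems in $M^\omega$.

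\begin{lemma}\label{L.ultrapower}
The map $\varphi$ extends to an $O(\eps)$-homomorphism $\Phi\colon M^\omega_{\le1}\to N^\omega_{\le1}$ with $r(\Phi)\le r(\varphi)+O(\eps)$.
\end{lemma}

\begin{proof}
Represent each $x\in M^\omega_{\le1}$ by a sequence of contractions $(x_n)$, constant if $x\in M$, and put $\Phi(x)=(\varphi(x_n))$. By Lemma~\ref{L.continuity}, any other sequence of contractions representing $x$ gives the same value up to $O(\eps)$. Hence $\Phi$ is an $O(\eps)$-homomorphism. For additivity, one applies this remark to the representative $((x_n+y_n)/2)$ of $(x+y)/2$.

Let $y$ be an $\ell^2$-tuple in $M^\omega$ with bounded representatives $(y_{i,n})_n$, and let $0<\delta<1$. Let $e_n$ be the infimum of the projections $1_{[0,1+\delta]}(|\sum_ia_iy_{i,n}|)$, where $a$ runs over a finite $\delta$-net of the unit sphere of $\bbC^m$. Then $\lim_\omega\tau(e_n)=1$. With $c=(1-\delta)/(1+\delta)$, the tuples $(cy_{i,n}e_n)_i$ are $\ell^2$-tuples in $M$, and they represent $cy$. So $r(\Phi,cy)\le r(\varphi)+O(\eps)$. Now use~\eqref{eq:r} to compare $\Phi$ with $x\mapsto\Phi(cx)$, and let $\delta\to0$.
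\end{proof}

By a \emph{circular system} we mean a tuple $z=(z_1,\dots,z_m)$ of $*$-free circular elements with $\tau(z_i^*z_i)=1/4$. For $U\in\mathrm U(m)$ and a tuple of unitaries $u=(u_1,\dots,u_m)$, we write
\[
 (Uz)_i=\sum_jU_{ij}z_j,\qquad u\cdot z=(u_1z_1,\dots,u_mz_m).
\]
We use the following standard facts, see~\cite{NS,VDN}.
\begin{enumerate}
\item[(C1)] We have $\|\sum_ia_iz_i\|=(\sum_i|a_i|^2)^{1/2}$ and $W^*(z)\cong L(\mathbb F_{2m})$.
\item[(C2)] The element $4\sum_{j\le9}z_jz_j^*$ is free Poisson of rate $9$, with spectrum $[4,16]$. So there are contractions $a_j$ with $\sum_{j\le9}z_ja_j=1$.
\item[(C3)] If $z$ is free from $W^*(u)$, then $Uz$ and $u\cdot z$ are again circular systems free from $W^*(u)$.
\end{enumerate}
To see (C3), recall that the mixed moments of $z$ and $W^*(u)$ are sums over non-crossing pairings. A pair $z_ibz_j^*$ or $z_i^*bz_j$ with $b\in W^*(u)$ contributes $\delta_{ij}\tau(b)/4$, and all other pairs contribute $0$. Both substitutions preserve these rules.

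A Gaussian vector has independent length and direction. So by (C1), Lemma~\ref{L.gauss} takes the following form for a circular system in $M^\omega$. If $f$ is a regularization of $\Phi$ on a subspace containing the system, then there is a linear map $L$ on the span of the system such that
\begin{equation}\label{eq:sphere}
 \E\|f(Y)-L(Y)\|_2^2\lesssim\eps^2,
\end{equation}
where $Y$ is uniformly distributed on the unit sphere of that span.

The next proposition is the heart of this section. The linear relations between $u_1,\dots,u_m$ allow us to write one element as a normalized sum over two different circular systems. Comparing the two sums shows that $\varphi(u_1),\dots,\varphi(u_m)$ almost satisfy the same relations.

\begin{proposition}\label{P.circular}
Let $\rho\ge0$. Suppose that for every $m$ and every $u\in\U(M)^m$ there is a circular system $z$ in $M^\omega$, free from $W^*(u)$, such that
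\[
 r(\Phi,u\cdot Uz)\le\rho\qquad(U\in\mathrm U(m)).
\]
Then $\ell(\varphi)\lesssim\rho+\eps$.
\end{proposition}

\begin{proof}
Fix $m\ge9$ and $u\in\U(M)^m$. We first find a linear map $T\colon M\to N$ with
\begin{equation}\label{eq:average}
 \frac1m\sum_i\|T(u_i)-\varphi(u_i)\|_2^2\lesssim(\rho+\eps)^2 .
\end{equation}
Let $W\subset\bbC^m$ consist of the vectors $(\chi(u_i))_i$, where $\chi$ is a linear functional on $M$. Let $P_W$ be the orthogonal projection onto $W$, and put $S=2P_W-1\in\mathrm U(m)$. Since $u\in W\otimes M$, we have $Su=u$. Write $\varphi(u)=(\varphi(u_i))_i$. As $P_W\varphi(u)$ lies in $W\otimes N$, it equals $(T(u_i))_i$ for some linear map $T$. Thus
\[
 b:=(S-1)\varphi(u)=2\bigl(T(u_i)-\varphi(u_i)\bigr)_i ,
\]
and we have to estimate $b$.

Take $z$ as in the hypothesis. Let $f$ be a regularization of $\Phi$ on the span of all $z_j$ and $u_iz_j$, and let $L$ satisfy~\eqref{eq:sphere} on the span of $z$. Let $U$ be Haar distributed, and put $\zeta=Uz$ and $\zeta'=S^{\mathsf T}\zeta$. These tuples have the same law, and this law is invariant under sign changes of the coordinates. Each coordinate is distributed like $Y$. Since $Su=u$,
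\[
 X:=\frac1{\sqrt m}\sum_iu_i\zeta_i=\frac1{\sqrt m}\sum_iu_i\zeta'_i .
\]
By sign invariance, oddness of $f$ and~\eqref{eq:r},
\[
 \E\Bigl\|f(X)-\frac1{\sqrt m}\sum_if(u_i\zeta_i)\Bigr\|_2^2=\E\,r(f,u\cdot Uz)^2\lesssim(\rho+\eps)^2 .
\]
The random variables $f(u_i\zeta_i)-\varphi(u_i)L(\zeta_i)$ have mean square $O(\eps^2)$, by \eqref{eq:f} and~\eqref{eq:sphere}. They are pairwise orthogonal, because the $i$-th one is an odd function of $\zeta_i$. Hence
\[
 \E\Bigl\|f(X)-\frac1{\sqrt m}\sum_i\varphi(u_i)L(\zeta_i)\Bigr\|_2^2\lesssim(\rho+\eps)^2 .
\]
The same estimate holds with $\zeta'$ in place of $\zeta$. Since $L$ is linear,
\[
 \sum_i\varphi(u_i)L(\zeta'_i)-\sum_i\varphi(u_i)L(\zeta_i)=\sum_ib_iL(\zeta_i).
\]
The summands on the right are again orthogonal. With $H:=\E[L(Y)L(Y)^*]\in N^\omega$, we obtain
\begin{equation}\label{eq:H}
 \frac1m\sum_i\tau(b_iHb_i^*)\lesssim(\rho+\eps)^2 .
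\end{equation}

We claim that the projection $e=1_{[0,18^{-2}]}(H)$ satisfies $\|e\|_2\lesssim\eps$. By (C2), for each value of $\zeta$ there are contractions $a_j$ with $\sum_{j\le9}\zeta_ja_j=1$. Then $\sum_{j\le9}f(\zeta_j)f(a_j)$ is within $O(\eps)$ of $1$, so that
\[
 \|e\|_2\le\sum_{j\le9}\|ef(\zeta_j)\|_2+O(\eps).
\]
Taking expectations and using~\eqref{eq:sphere}, we get
\[
 \|e\|_2\le9\,\tau(eH)^{1/2}+O(\eps)\le\tfrac12\|e\|_2+O(\eps).
\]
This proves the claim. Now $\|b_i(1-e)\|_2^2\le18^2\,\tau(b_iHb_i^*)$, while $\|S-1\|\le2$ gives
\[
 \frac1m\sum_i\|b_ie\|_2^2\le\frac4m\sum_i\|\varphi(u_i)e\|_2^2\le4\|e\|_2^2 .
\]
Together with~\eqref{eq:H}, this proves~\eqref{eq:average}.

It remains to make the estimate uniform. Let $\kappa^2$ be the bound in~\eqref{eq:average}, where $0<\kappa\lesssim\rho+\eps$. Let $\Sigma\subset\U(M)$ be finite. We claim that some linear map $T_\Sigma$ is within $2\kappa$ of $\varphi$ on $\Sigma$. Consider the convex set
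\[
 \bigl\{t\in\mathbb R^\Sigma:\ \text{for some linear $T$, }\ t_s\ge\|T(s)-\varphi(s)\|_2^2\ \text{ for all }s\in\Sigma\bigr\}.
\]
If the claim fails, this set misses $\{t:\max_st_s<4\kappa^2\}$. By separation, there is then a probability vector $\nu$ with $\sum_s\nu_s\|T(s)-\varphi(s)\|_2^2\ge4\kappa^2$ for all $T$. Choose a rational probability vector $\nu'\ge\nu/2$. Applying~\eqref{eq:average} to a tuple in which each $s$ occurs with frequency $\nu'_s$ gives a contradiction.

Since the unitaries span $M$, for each $x\in M$ the net $(T_\Sigma(x))_\Sigma$ is eventually bounded in $L^2(N)$. A pointwise weak cluster point of $(T_\Sigma)$ is linear and within $2\kappa$ of $\varphi$ on $\U(M)$. Hence it is within $2\kappa+3\eps$ of $\varphi$ on $M_{\le1}$.
\end{proof}

The following theorem completes the proof of Theorem~A.

\begin{theorem}\label{T.rademacher}
Every $\eps$-homomorphism $\varphi$ on a {\rm II}$_1$-factor satisfies $d(\varphi)\lesssim r(\varphi)+\eps$.
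\end{theorem}

\begin{proof}
By Popa's theorem \cite[Theorem~0.1]{Popa}, for every separable von Neumann subalgebra of $M^\omega$ there is a diffuse abelian subalgebra of $M^\omega$ which is free from it. Given $u\in\U(M)^m$, we apply this $2m$ times and obtain a circular system $z$ free from $W^*(u)$. By (C1) and (C3), each $u\cdot Uz$ is an $\ell^2$-tuple. So Proposition~\ref{P.circular} applies with $\rho=r(\Phi)$. The assertion now follows from Lemma~\ref{L.ultrapower} and Theorem~\ref{T.linear}.
\end{proof}

\section{Ulam stable factors can be full}\label{sec:full}

By~\eqref{eq:sphere}, the Rademacher defect is small on a typical rotation of any circular system. If the rotations are inner, then it is small on the system itself. This suggests the following definition.

\begin{definition}
A II$_1$-factor $M$ is \emph{isotropic} if for every $m$ and every $u\in\U(M)^m$ there is a circular system $z$ in $M^\omega$, free from $W^*(u)$, such that for all $U,V\in\mathrm U(m)$ the tuples $u\cdot Uz$ and $V(u\cdot Uz)$ are conjugate by a unitary of $M^\omega$.
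\end{definition}

\begin{theorem}\label{T.isotropic}
Every $\eps$-homomorphism $\varphi$ on an isotropic {\rm II}$_1$-factor satisfies $d(\varphi)\lesssim\eps$.
\end{theorem}

\begin{proof}
Take $\Phi$ from Lemma~\ref{L.ultrapower}, and let $y=u\cdot Uz$ be as in the definition. By (C3) it is a circular system. Choose $f$ and $L$ as in~\eqref{eq:sphere} on its span. If $V$ is Haar distributed, then each coordinate of $Vy$ is distributed like $Y$, and so is each normalized signed sum of its coordinates. Hence
\[
 \E\,r(f,Vy)^2=\E\,r(f-L,Vy)^2\lesssim\eps^2 .
\]
By~\eqref{eq:r}, there is a $V$ with $r(\Phi,Vy)\lesssim\eps$.

Choose a unitary $w\in M^\omega$ with $y_i=w(Vy)_iw^*$ for all $i$. The map $x\mapsto\Phi(wxw^*)$ is within $O(\eps)$ of $x\mapsto\Phi(w)\Phi(x)\Phi(w^*)$. So~\eqref{eq:r} gives
\[
 r(\Phi,y)\le r(\Phi,Vy)+O(\eps)\lesssim\eps .
\]
Now apply Proposition~\ref{P.circular} and Theorem~\ref{T.linear}.
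\end{proof}

Isotropy only asks that certain automorphisms of free group subfactors be implemented by unitaries. This can be arranged while a subfactor with property~(T) stays irreducible. Put $\Gamma=\mathrm{SL}_3(\mathbb Z)$. Call a separable tracial von Neumann algebra $A\supset L(\Gamma)$ \emph{admissible} if $L(\Gamma)'\cap A=\bbC$.

\begin{lemma}\label{L.admissible}
\begin{enumerate}
\item[(i)] An admissible algebra is a {\rm II}$_1$-factor without property Gamma.
\item[(ii)] The tracial inductive limit of an increasing sequence of admissible algebras is admissible.
\item[(iii)] Let $A$ be admissible, and let $B\subset A$ be $\bbC$ or a free group factor. Let $B\subset C$ be a trace-preserving inclusion into a separable tracial algebra. Then $A*_BC$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $A$ is a II$_1$-factor. The conjugation action of $\Gamma$ on $L^2(A)\ominus\bbC$ has no invariant vectors. By property~(T) it has no almost invariant vectors, so all central sequences are trivial.

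(ii) If $x$ commutes with $L(\Gamma)$, then its conditional expectation onto each term of the sequence is a scalar. These expectations converge to $x$.

(iii) By Ioana, Peterson and Popa \cite[Theorem~1.1]{IPP}, if $D\subset A$ is a subalgebra no corner of which embeds into $B$ inside $A$, then $D'\cap(A*_BC)\subset A$. By Connes and Jones~\cite{CJ}, no II$_1$-factor with property~(T) embeds into a free group factor. All amplifications of $L(\Gamma)$ have property~(T), so no corner of $L(\Gamma)$ embeds into a corner of $B$. We may therefore take $D=L(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix countable dense subgroups $\Lambda_m\subset\mathrm U(m)$. Let $A$ be admissible, and choose a countable $\|\cdot\|_2$-dense set $D_A\subset\U(A)$. We construct an admissible algebra $A^+\supset A$.

Start with $A*L(\mathbb F_\infty)$, which is admissible by Lemma~\ref{L.admissible}(iii). For each $m$ it contains a circular system $z$ of length $m$ that is free from $A$. Enumerate the countably many tuples
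\[
 y=u\cdot Uz\qquad(m\ge1,\ u\in D_A^m,\ U\in\Lambda_m).
\]
By (C1) and (C3), each algebra $B_y=W^*(y)$ is a free group factor. The substitutions $y\mapsto Vy$ with $V\in\Lambda_m$ form a countable group of automorphisms of $B_y$. Let $C_y$ be the crossed product by this group. For each $y$ in turn, replace the current algebra by its amalgamated free product with $C_y$ over $B_y$. Let $A^+$ be the inductive limit. It is admissible by Lemma~\ref{L.admissible}. In $A^+$, each of the tuples $y$ is unitarily conjugate to $Vy$ for all $V\in\Lambda_m$.

Given a separable II$_1$-factor $M_0$, put $A_0=L(\Gamma)*M_0$ and $A_{k+1}=A_k^+$. Let $M$ be the inductive limit. It contains $M_0$ and is admissible, so it is a separable II$_1$-factor without property Gamma.

We check that $M$ is isotropic. Let $u\in\U(M)^m$. Choose tuples $u^{(n)}\in\bigcup_kD_{A_k}^m$ which converge to $u$ in $\|\cdot\|_2$. Let $z^{(n)}$ be the circular system attached to $u^{(n)}$ in the construction. Then $z=(z^{(n)})_n$ is a circular system in $M^\omega$ which is free from $W^*(u)$. Given $U,V\in\mathrm U(m)$, choose $U_n,V_n\in\Lambda_m$ with $U_n\to U$ and $V_n\to V$. There are unitaries $w_n\in M$ conjugating $u^{(n)}\cdot U_nz^{(n)}$ to $V_n(u^{(n)}\cdot U_nz^{(n)})$. The unitary $(w_n)_n\in M^\omega$ then conjugates $u\cdot Uz$ to $V(u\cdot Uz)$.

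Thus $M$ is isotropic, and the conclusion follows from Theorem~\ref{T.isotropic} and~\eqref{eq:trace}.
\end{proof}

Theorem~C yields uncountably many isomorphism classes of full Ulam stable factors. Otherwise the tensor product of representatives of these classes would be a separable II$_1$-factor containing every separable II$_1$-factor, and Ozawa~\cite{Ozawa} showed that there is none.

\section{Open problems}\label{sec:open}

By Theorem~A, a II$_1$-factor is Ulam stable if and only if the Rademacher defects of its $\eps$-homomorphisms tend to zero uniformly as $\eps\to0$. This is a condition on maps, and we have only found sufficient conditions for it in terms of the factor.

\begin{openproblem}
Is there an intrinsic characterization of the Ulam stable II$_1$-factors? Does Ulam stability always imply a bound $d(\varphi)\le C\eps$?
\end{openproblem}

The factors of Theorem~C are inductive limits of amalgamated free products. Our method does not produce an example with property~(T).

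\begin{openproblem}
Is there an Ulam stable II$_1$-factor with property~(T)? Is $L(\mathrm{SL}_3(\mathbb Z))$ Ulam stable?
\end{openproblem}

\end{document}
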